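\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\An}{\mathbb{A}^n}
\newcommand{\Pn}{\mathbb{P}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\TAut}{TAut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\newcommand{\BirPn}{\Bir(\Pn)}
\newcommand{\AutAn}{\Aut(\An)}
\newcommand{\Tame}{\TAut(\An)}
\newcommand{\pp}{\mathfrak{p}}

\title{Endomorphisms of the Cremona groups that preserve\\ conjugacy classes or dynamical degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

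\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any field and $n\geq 2$. We prove that an endomorphism of the Cremona group $\Bir(\Pn_k)$ that sends every element to one of its conjugates is inner. The same holds for $\Aut(\An_k)$ if $k$ is not algebraic over a finite field. The main step is that a birational map is determined by the dynamical degrees of its products with a certain group of test maps. This also shows that, in characteristic $0$, an automorphism of $\Bir(\Pn_k)$ is inner up to a field automorphism if and only if it preserves dynamical degrees.
\end{abstract}

\section{Introduction}
Throughout, $k$ is a field and $n\geq 2$ is an integer. The spaces $\An$ and $\Pn$, and all maps between them, are defined over $k$. We write $\BirPn$ for the \emph{Cremona group} and $\AutAn$ for the \emph{affine Cremona group} of polynomial automorphisms.

An automorphism of one of these groups is \emph{standard} if it is inner up to an automorphism of the field $k$. For $k=\C$ and $n=2$, all automorphisms are standard, by work of D\'eserti \cite{De1,De3}. In higher dimension, the restrictions to the linear and to the tame subgroups were described over $\C$ by Cantat \cite{Ca} and by Kraft and Stampfli \cite{KS}. Urech and Zimmermann \cite{UZ} proved that, in characteristic $0$, the automorphisms that are homeomorphisms for the Zariski topology are standard. Some hypothesis is necessary: Zikas \cite{Zi} showed that $\Bir(\mathbb{P}^3_\C)$ is a non-trivial free product and has non-standard automorphisms.

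There is a purely group-theoretic hypothesis, which goes back to Burnside. An endomorphism $\varphi$ of a group is \emph{locally inner} if $\varphi(g)$ is conjugate to $g$ for every $g$. If all such endomorphisms are inner, the group satisfies Ono's \emph{Hasse principle}; equivalently, its Shafarevich--Tate set is trivial. Surveys are given by Kunyavski\u{\i} \cite{Ku} and in the introduction of \cite{BK}. The principle holds for $\Bir(\mathbb{P}^2_\C)$ by \cite{De2}. It holds for non-trivial free products (see \cite[\S 2]{Ku}), hence for $\Bir(\mathbb{P}^3_\C)$ by \cite{Zi}. As far as we know, the literature leaves it open for $\BirPn$ in dimension $n\geq4$ and over general fields, and for $\AutAn$ in dimension $n\geq 3$.

The difficulty is that, for $n\geq 3$, no manageable generators of these groups are known. We only control the group $\Tame$ of tame automorphisms, and the group $J$ generated by the Jonqui\`eres maps that change a single affine coordinate:
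\[
\begin{array}{ccccc}
\PGL_{n+1}(k)&\subset& J&\subset&\BirPn\\
\cup&&\cup&&\cup\\
\Aff_n(k)&\subset&\Tame&\subset&\AutAn.
\end{array}
\]
\emph{Our aim is to recover an element of the right-hand column from conjugacy invariants of its products with the elements of the middle column, and to deduce the Hasse principle for both Cremona groups.} In $\AutAn$, the invariant is the existence of a fixed point where the derivative is the identity. In $\BirPn$, it is the \emph{dynamical degree} $\lambda(f)=\lim_{j\to\infty} (\deg f^j)^{1/j}$.

\begin{theorem}[The Hasse principle for the Cremona groups]\label{Thm:Hasse}\
\begin{enumerate}
\item \emph{The group $\AutAn$ (Section \ref{Sec:Aut}).} Assume that $k$ is not algebraic over a finite field.
\begin{itemize}
\item Let $G$ be a group with $\Tame\subset G\subset \AutAn$, and let $\varphi\colon G\to\AutAn$ be a homomorphism such that $\varphi(g)$ is conjugate to $g$ in $\AutAn$ for all $g\in G$. Then $\varphi$ is the conjugation by an element of $\AutAn$.
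\item In particular, every locally inner endomorphism of $\AutAn$ is inner.
\end{itemize}
\item \emph{The group $\BirPn$ (Section \ref{Sec:Bir}).} Let $k$ be any field, finite fields included.
\begin{itemize}
\item Let $G$ be a group with $J\subset G\subset \BirPn$, and let $\varphi\colon G\to\BirPn$ be a homomorphism such that $\varphi(g)$ is conjugate to $g$ in $\BirPn$ for all $g\in G$. Then $\varphi$ is the conjugation by an element of $\BirPn$.
\item In particular, every locally inner endomorphism of $\BirPn$ is inner.
\end{itemize}
\end{enumerate}
\end{theorem}

The birational case rests on the first assertion of the next theorem. The second assertion characterizes the standard automorphisms without any topology.

\begin{theorem}[Rigidity of dynamical degrees]\label{Thm:Dyn}\
\begin{itemize}
\item Let $k$ be any field and $g,g'\in\BirPn$. If $\lambda(ug)=\lambda(ug')$ for all $u\in J$, then $g=g'$ \emph{(Section \ref{Sub:Iso})}.
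\item Let $k$ be of characteristic $0$. An automorphism $\varphi$ of the group $\BirPn$ is standard if and only if $\lambda(\varphi(g))=\lambda(g)$ for all $g$ \emph{(Section \ref{Sec:Dyn})}.
\end{itemize}
\end{theorem}

As in \cite{De1,KS,UZ}, we first make $\varphi$ the identity on a subgroup, and then enlarge this subgroup. Our treatment of diagonal maps uses the eigenvector argument of Blanc \cite{Bl}. The proofs are self-contained, except for two theorems quoted in Section \ref{Sec:Dyn}.

\section{Diagonal and elementary maps}\label{Sec:Elem}
Put $F=k(x_1,\dots,x_n)$. We write a birational map as $g=(g_1,\dots,g_n)$ with $g_i\in F$. Let $D$ be the group of diagonal linear maps, and let $L_i\subset F$ be the subfield generated over $k$ by the $x_j$, $j\neq i$. For $r\in L_i$ we use the maps
\[
\tau_i(r)\colon x_i\mapsto x_i+r,\qquad \beta_i(r)\colon x_i\mapsto rx_i\quad (r\ne0),\qquad \iota_i\colon x_i\mapsto 1/x_i,
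\]
which leave the other coordinates unchanged. They generate a group $J_i\cong\PGL_2(L_i)$, and $J$ is generated by $J_1,\dots,J_n$. The group $\Tame$ is generated by $D$ and the $\tau_i(Q)$, where $Q\in L_i$ is a polynomial. The group $J$ contains $\Tame$ and the monomial birational maps, hence also $\PGL_{n+1}(k)$.

We say that a homomorphism $\varphi$ \emph{fixes} a set $\mathcal S$ if $\varphi(g)=g$ for all $g\in \mathcal S$. Applying $\varphi$ to the elements of $g\mathcal Sg^{-1}$ gives a rule that we will use constantly:
\begin{equation}\label{Rule}
\text{\emph{if $\varphi$ fixes $\mathcal S$ and $g\mathcal Sg^{-1}$, then $g^{-1}\varphi(g)$ commutes with $\mathcal S$.}}
\end{equation}
The following observation is the basis of the classification of diagonal maps in \cite{Bl}. We need it over an arbitrary field.

\begin{lemma}\label{Lem:Eigen}
Let $K$ be a field and let $a_1,\dots,a_m\in K^*$ be multiplicatively independent. If a non-zero $r\in K(y_1,\dots,y_m)$ satisfies $r(a_1y_1,\dots,a_my_m)=cr$ with $c\in K$, then $r=by^e$ and $c=a^e$, for some $b\in K^*$ and $e\in\Z^m$.
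\end{lemma}
\begin{proof}
Write $r=P/Q$ in lowest terms. Then $P$ divides $P(a_1y_1,\dots,a_my_m)$, so $P$ is an eigenvector of the substitution, and so is $Q$. Distinct monomials have distinct eigenvalues, so $P$ and $Q$ each have a single term.
\end{proof}

In particular, if $a\in D$ has multiplicatively independent eigenvalues, its centralizer in $\BirPn$ is $D$.

\begin{proposition}[Enlarging a fixed subgroup]\label{Prp:Enlarge}
Let $G\subset\BirPn$ be a subgroup and $\varphi\colon G\to\BirPn$ a homomorphism.
\begin{enumerate}
\item Assume that $k$ is infinite and $\Tame\subset G$. If $\varphi$ fixes $D$ and the translations, it fixes $\Tame$.
\item Assume that $J_i\subset G$. If $\varphi$ fixes $\iota_i$, the maps $\tau_i(Q)$ for all polynomials $Q\in L_i$, and one map $\beta_i(c)$ with $c\neq1$, it fixes $J_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. We show that $g=\tau_i(Q)$ is fixed, by induction on $\deg Q$. We may assume that $Q$ has a single term, of degree $e\geq1$. If $t$ is the translation by $v$, then $gtg^{-1}=t\circ\tau_i(Q(x+v)-Q(x))$ is fixed by induction. By \eqref{Rule} and Lemma \ref{Lem:Cent} below, $z=g^{-1}\varphi(g)$ is a translation.

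Choose $c\in k^*$ with $c^e\neq1$. The diagonal map that multiplies $x_i$ by $c^e$ and the other coordinates by $c$ commutes with $g$, hence with $z$. None of its eigenvalues is $1$, so $z$ is the identity.

2. Let $P\in L_i$ be a non-zero polynomial. The map $\beta_i(P)$ commutes with $\beta_i(c)$ and conjugates $\tau_i(Q)$ to $\tau_i(PQ)$. It is therefore fixed, by \eqref{Rule} and Lemma \ref{Lem:Cent}. These maps, together with $\tau_i(1)$ and $\iota_i$, generate $J_i$.
\end{proof}

\begin{lemma}\label{Lem:Cent}
Let $z\in\BirPn$.
\begin{enumerate}
\item If $z$ commutes with a Zariski dense group of translations, it is a translation.
\item If $z$ commutes with $\tau_i(Q)$ for all polynomials $Q\in L_i$, and with some $\beta_i(c)$, $c\neq1$, it is the identity.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, the functions $z_j-x_j$ are invariant under a dense group of translations, hence constant.

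In the second case, the field of invariants of the $\tau_i(Q)$ is $L_i$. So $z$ preserves $L_i$, and $z_i$ has degree one as an element of $L_i(x_i)$. The relations $z_i\circ\tau_i(Q)=z_i+Q\circ z$ show that its pole is at infinity, say $z_i=Ax_i+B$, and that $AQ=Q\circ z$. Taking $Q=1$ and $Q=x_j$, $j\neq i$, gives $z=\tau_i(B)$. Commutation with $\beta_i(c)$ gives $B=0$.
\end{proof}

\section{Locally inner endomorphisms of the group $\AutAn$}\label{Sec:Aut}
We treat the tame automorphisms first, and then all the others.

\begin{proposition}\label{Prp:Tame}
Assume that $k$ is not algebraic over a finite field. Let $\varphi\colon\Tame\to\AutAn$ be a homomorphism that sends each element to a conjugate in $\AutAn$. After composition with an inner automorphism of $\AutAn$, it fixes $\Tame$.
\end{proposition}
\begin{proof}\
\begin{enumerate}
\item \emph{The diagonal maps.}\\
By the hypothesis on $k$, there is $a\in D$ with multiplicatively independent eigenvalues $a_1,\dots,a_n$. We may assume that $\varphi(a)=a$. Then $\varphi(D)\subset D$, since $D$ is the centralizer of $a$.

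Let $b\in D$ and $b'=\varphi(b)$. For each integer $N$, the maps $a^Nb$ and $a^Nb'$ are conjugate in $\AutAn$. Differentiating the conjugacy at the origin, as in \cite{Bl}, shows that they have the same eigenvalues up to a permutation. The same permutation occurs for two values of $N$. By the independence of the $a_i$ it is trivial, so $b'=b$.

\item \emph{The translations.}\\
The map $t=\varphi(\tau_i(1))$ commutes with the diagonal maps that fix $x_i$. Lemma \ref{Lem:Eigen}, over the field $k(x_i)$, gives $t_i\in k[x_i]$ and $t_j\in k[x_i]\,x_j$ for $j\neq i$. The inverse of $t$ has the same form, so $t$ is affine, with a diagonal linear part $B$.

Conjugating by $\beta_i(c)$, we see that $\varphi(\tau_i(c))$ has linear part $B$ for all $c\in k^*$. The relation $\tau_i(1)\tau_i(c)=\tau_i(1+c)$, with $c\neq0,-1$, gives $B^2=B$. Hence $t=\tau_i(e_i)$ with $e_i\in k$, and $e_i\neq 0$ since $\varphi$ is injective. After a further conjugation by an element of $D$, all the $e_i$ equal $1$. Then $\varphi$ fixes $D$ and all translations, and Proposition \ref{Prp:Enlarge} applies.\qedhere
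\end{enumerate}
\end{proof}

\begin{proposition}\label{Prp:AffDet}
Assume that $k$ is infinite, and let $g,g'\in\AutAn$. If $ug$ and $ug'$ are conjugate in $\AutAn$ for all $u\in\Tame$, then $g=g'$.
\end{proposition}
\begin{proof}
The hypothesis also holds for the pair $(vgw,vg'w)$, with $v,w$ tame, because $uvgw$ is conjugate to $wuvg$, and similarly for $g'$. Suppose that $g\neq g'$. These maps differ at some point of $k^n$. Using affine maps $v,w$, we may assume that $g(0)=0$, $dg(0)=\mathrm{Id}$ and $g'(0)\neq0$. Put $\psi=g'^{-1}$, so that $\psi(0)\neq0$.

Let $E$ be the vector space of pairs $(P,Q)\in k[x_2,\dots,x_n]\times k[X]$ that have only terms of degree $2$ and $3$. To such a pair we associate the tame map
\[
u=(x_1+P,\ x_2+Q(x_1+P),\ x_3,\dots,x_n).
\]
Then $ug$ has a fixed point where its derivative is the identity, so $ug'$ has one too. The image $y$ of this point by $g'$ satisfies $u(y)=\psi(y)$ and $du(y)=d\psi(y)$. In particular $y\neq0$ and, with $y'=(y_2,\dots,y_n)$,
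\begin{align}
P(y')&=\psi_1(y)-y_1, & \partial_jP(y')&=\partial_j\psi_1(y)\quad (2\leq j\leq n),\label{EqP}\\
Q(\psi_1(y))&=\psi_2(y)-y_2, & Q'(\psi_1(y))&=\partial_1\psi_2(y).\label{EqQ}
\end{align}
These equations define a closed subset $Z$ of $(\An\setminus\{0\})\times E$. Its projection to $E$ is dominant, since the image contains all $k$-points.

If $y'\neq 0$, say $y_j\neq0$, the polynomials $x_j^2\cdot(\text{affine function})$ realize all $1$-jets at $y'$. So \eqref{EqP} consists of $n$ independent affine conditions on $P$. Likewise, \eqref{EqQ} consists of two independent conditions on $Q$ if $\psi_1(y)\neq0$. We now cut $Z$ into three pieces.
\begin{itemize}
\item Where $y'\neq0$ and $\psi_1(y)\neq0$, its dimension is at most $n+\dim E-(n+2)$.
\item Where $y'\neq0$ and $\psi_1(y)=0$, its dimension is at most $(n-1)+\dim E-n$.
\item Where $y'=0$, we have $\psi_1(y)=y_1\neq0$ by \eqref{EqP}, so its dimension is at most $1+\dim E-2$.
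\end{itemize}
Thus $\dim Z<\dim E$, a contradiction.
\end{proof}

The first part of Theorem \ref{Thm:Hasse} follows. By Proposition \ref{Prp:Tame}, we may assume that $\varphi$ fixes $\Tame$. For $g\in G$ and $u$ tame, $ug$ is then conjugate to $\varphi(ug)=u\varphi(g)$. So $\varphi(g)=g$ by Proposition \ref{Prp:AffDet}.

\section{Locally inner endomorphisms of the group $\BirPn$}\label{Sec:Bir}
In this section $k$ is arbitrary. A birational conjugation need not preserve fixed points or eigenvalues, and the conclusion of Theorem \ref{Thm:Hasse} can fail for small subgroups.

\begin{example}
Let $G\subset \Bir(\mathbb{P}^2_\C)$ be the group of maps $(ax_1,bx_2)$ with $a^5=b^5=1$, and let $\varphi(a,b)=(a,b^2)$. Diagonal maps of the same finite order are birationally conjugate \cite{Bl}, so $\varphi(g)$ is conjugate to $g$ for all $g\in G$. But the determinant of $\varphi$ is $2\not\equiv\pm1 \pmod 5$. By a theorem of Reichstein and Youssin \cite{RY}, $\varphi$ is therefore not a conjugation.
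\end{example}

\subsection{Heights and contracted divisors}\label{Sub:Heights}
Let $V$ run over the prime divisors of $\Pn$ over $k$. Among them is the hyperplane at infinity $H_\infty$. The \emph{height} of $r\in F$ is the degree of its divisor of poles:
\[
h(r)=\sum_V \deg V\cdot\max(0,-\ord_V r).
\]
Both $h(r+r')$ and $h(rr')$ are at most $h(r)+h(r')$, and $h(r^N)=|N|\,h(r)$. For $f\in\BirPn$ we have $\deg f=\sum_V\deg V\cdot\max(0,-\ord_Vf_1,\dots,-\ord_Vf_n)$. Hence
\begin{equation}\label{DegHeight}
\max_i h(f_i)\leq \deg f\leq \sum_i h(f_i).
\end{equation}
The degree is submultiplicative, so $\lambda$ is invariant under conjugation.

We denote by $\xi_{f,V}$ the discrete valuation $r\mapsto\ord_V(r\circ f)$ of $F$. Its centre on $\Pn$ is the image $f(V)$. We say that $f$ \emph{contracts} $V$ if this image has codimension at least $2$, which happens for finitely many $V$. Otherwise $\xi_{f,V}=\ord_{f(V)}$. The origin of $\An$ is denoted by $o$.

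\subsection{Maps with the same dynamical degrees}\label{Sub:Iso}
Let us call $g,g'\in\BirPn$ \emph{isospectral} if $\lambda(ug)=\lambda(ug')$ for all $u\in J$. By invariance under conjugation, $vgw$ and $vg'w$ are then isospectral for all $v,w\in J$.

\begin{proposition}\label{Prp:Iso}
Two isospectral birational maps are equal.
\end{proposition}
\begin{proof}
Suppose that $g\neq g'$ are isospectral. We will contract a divisor onto a point where they differ, and detect the difference by heights, using Lemma \ref{Lem:Stable} below.
\begin{enumerate}
\item \emph{Regularity at the origin.}\\
Write $g$ and $g'$ in the form $(P_0:\dots:P_n)$ with $P_i\in k[x_1,\dots,x_n]$, and let $B$ be an integer larger than all the exponents that occur. The monomial map $w\in J$ given by $w_i=\prod_{j\leq i}x_j^{B^{i-j}}$ transforms $x^e$ into the monomial in which $x_j$ has exponent $\sum_{i\geq j}B^{i-j}e_i$. The transforms of the monomials that occur are therefore totally ordered by divisibility. Dividing, for each of the two maps, by the smallest one, we see that $gw$ and $g'w$ are defined at $o$.

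Some hyperplane defined over $k$ avoids the two images of $o$. Composing on the left with a linear map, we may thus assume that all the $g_i$ and $g'_i$ are regular at $o$. After a permutation of coordinates, we may also assume that $g_1\neq g_1'$.

\item \emph{Contraction of a divisor onto a point.}\\
A valuation of $F$ that is trivial on $k$ is positive on at most one monic irreducible polynomial in $x_1$. Let $\xi_\infty$ be the opposite of the weighted degree with weights $(1,2,\dots,2)$. Let $\Sigma$ be the finite set made up of the following monic irreducible polynomials in $x_1$:
\begin{itemize}
\item those on which $\xi_{g,V}$ is positive for some $V$ contracted by $g$, and likewise for $g'$;
\item those on which $r\mapsto\xi_\infty(r\circ g)$ or $r\mapsto\xi_\infty(r\circ g')$ is positive;
\item $x_1-g_1(o)$ and $x_1-g_1'(o)$;
\item if $k$ is finite, all those of degree one.
\end{itemize}
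Take a closed point $p$ and a polynomial $\Pi\notin\Sigma$ as in Lemma \ref{Lem:Point} below. Let $P$ be the minimal polynomial of $x_1(p)$. For $j\geq2$, choose $Q_j\in k[X]$ with $Q_j(0)=0$ and $Q_j(x_1(p))=x_j(p)$, of degree at most one if $k$ is infinite. Now put
\[
w=\bigl(x_1,\ Q_2(x_1)+P(x_1)x_2,\ \dots,\ Q_n(x_1)+P(x_1)x_n\bigr)\in J .
\]
This map fixes $o$, sends the prime divisor $V_0=\{P(x_1)=0\}$ to $p$, and is an automorphism of $\An\setminus V_0$. Put $f=gw$ and $f'=g'w$. We claim that
\begin{equation}\label{OnlyV0}
\begin{array}{l}
\text{\emph{$V_0$ is the only divisor contracted by $f$ on which $\Pi(f_1)$ vanishes,}}\\
\text{\emph{and $\Pi(f'_1)$ vanishes on no divisor contracted by $f'$.}}
\end{array}
\end{equation}
For $V_0$, this holds because $\Pi(g_1(p))=0$ and $\Pi(g'_1(p))\neq0$. For $V\neq V_0,H_\infty$, we have $\xi_{f,V}=\xi_{g,w(V)}$ and $\xi_{f',V}=\xi_{g',w(V)}$, and we use $\Pi\notin\Sigma$.

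It remains to consider $H_\infty$. If $k$ is infinite, the leading forms $x_1,x_1x_2,\dots,x_1x_n$ of $w$ are algebraically independent. So $\xi_{w,H_\infty}=\xi_\infty$, and again we use $\Pi\notin\Sigma$. If $k$ is finite, then $\deg\Pi>1$, so $\Pi$ has no root in the function field of $H_\infty$. This proves \eqref{OnlyV0}.

\item \emph{Comparison of heights.}\\
Choose $\Theta\in k[X]$ with $g_2(p)=\Theta(g_1(p))$, and put
\[
y=x_2-\Theta(x_1),\qquad r_0=\frac{y}{\Pi(x_1)},\qquad r_1=\frac{y-1}{\Pi(x_1)} .
\]
For $\varepsilon=0,1$, the map $v_\varepsilon=(r_\varepsilon,x_1,x_3,\dots,x_n)$ belongs to $J$, and its components are regular at $f(o)=g(o)$ and $f'(o)=g'(o)$. Lemma \ref{Lem:Stable}, applied to $v_\varepsilon f$ and $v_\varepsilon f'$, gives $h(r_\varepsilon\circ f)=h(r_\varepsilon\circ f')$. Subtracting these two equalities, we get
\begin{equation}\label{Balance}
\sum_V\deg V\cdot\delta(\xi_{f,V})=\sum_V\deg V\cdot\delta(\xi_{f',V}),
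\end{equation}
where $\delta(\xi)=\max(0,-\xi(r_1))-\max(0,-\xi(r_0))$.

If $\xi(\Pi(x_1))\leq0$, then $\xi(r_0-r_1)\geq0$, so $\delta(\xi)=0$. If $\xi(\Pi(x_1))>0$, then $\delta(\xi)$ is positive when $\xi(y)>0$, negative when $\xi(y-1)>0$, and zero otherwise. In particular $\delta(\ord_V)=0$ for every prime divisor $V$, so only contracted divisors contribute to \eqref{Balance}.

By \eqref{OnlyV0}, the right-hand side is $0$ and the left-hand side is $\deg V_0\cdot\delta(\xi_{f,V_0})$. The latter is positive, since $\Pi(g_1)$ and $y\circ g$ both vanish at $p$. This is a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{Lem:Stable}
Let $f,f'$ be isospectral, and assume that all the $f_i$ and $f_i'$ are regular at $o$. Then $h(f_1)=h(f'_1)$.
\end{lemma}
\begin{proof}
Consider the valuation $\ord_{H_\infty}$, the $\xi_{f,V}$ with $V$ contracted by $f$, and the $\xi_{f',V}$ with $V$ contracted by $f'$. Let $\Xi$ be the finite set of those that are non-trivial on $L_n$; it contains $\ord_{H_\infty}$.

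If $\xi\in\Xi$ is non-negative on $x_1,\dots,x_{n-1}$, it is positive on some non-zero polynomial in these variables. Taking a product, we find a non-zero $A\in k[x_1,\dots,x_{n-1}]$ on which all these valuations are positive, and which vanishes at $f(o)$ and $f'(o)$. Each $\xi\in\Xi$ is then negative on at least one of $A^{-1},x_1,\dots,x_{n-1}$. Put
\[
R=A^{-M}+x_1^{N_1}+\dots+x_{n-1}^{N_{n-1}},\qquad u=\tau_n(R).
\]
We choose $M,N_{n-1},\dots,N_1$ in this order, each one sufficiently large with respect to the previous ones. For $\xi\in\Xi$, the negative values of $\xi$ on the terms of $R$ are then pairwise distinct and as large in absolute value as we wish. So we obtain
\begin{equation}\label{Dominant}
\xi(R)<\min\bigl(0,\xi(x_1),\dots,\xi(x_n)\bigr).
\end{equation}
This inequality also holds when $\xi$ is the order along a component of $\{A=0\}\subset\An$.

Let $\omega\in\Pn$ be the point at infinity of the $x_n$-axis. We claim that every divisor contracted by $uf$ is sent to $\omega$. Let $V$ be a prime divisor and $\xi=\xi_{f,V}$.
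\begin{itemize}
\item If $\xi$ satisfies \eqref{Dominant}, then $uf(V)=\omega$.
\item If $\xi$ is trivial on $L_n$, so is $\xi_{uf,V}$. The latter is then either the order along a prime divisor of $\An$, or $-\deg_{x_n}$, whose centre is $\omega$.
\item In the remaining case, $f(V)$ is a divisor that meets $\An\setminus\{A=0\}$. Since $u$ is an automorphism of this open set, $uf$ does not contract $V$.
\end{itemize}
This proves the claim. Moreover, multiplying the homogeneous coordinates of $u$ by $A^M$ shows that $u$ is defined at the points of $\An$ where $A=0$, with value $\omega$. This applies to $f(o)$.

Choose $\ell\in\PGL_{n+1}(k)$ with $\ell(\omega)=o$. The map $\Phi=\ell uf$ is defined at $o$, fixes $o$, and contracts divisors only onto $o$. The same then holds for all its positive iterates. So no $\Phi^j$ sends a divisor into the indeterminacy locus of $\Phi$, and no common factor appears when we substitute the homogeneous components of $\Phi^j$ into those of $\Phi$. (This is the usual criterion for algebraic stability, see \cite{Si}.) Hence $\lambda(\ell uf)=\deg\Phi=\deg (uf)$.

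The same argument applies to $f'$, so $\deg(uf)=\deg(uf')$. Now let $N_1$ tend to infinity, the other exponents being fixed. We have $uf=(f_1,\dots,f_{n-1},f_1^{N_1}+r)$, where $r$ does not depend on $N_1$. By \eqref{DegHeight}, $\deg(uf)=N_1h(f_1)+O(1)$, and likewise for $f'$.
\end{proof}

\begin{lemma}\label{Lem:Point}
Let $g,g'\in\BirPn$ with $g_1\neq g_1'$, and let $\Sigma$ be a finite set of polynomials. There is a closed point $p\in\An$, rational if $k$ is infinite, at which all the $g_i$ and $g_i'$ are regular and such that:
\begin{itemize}
\item $x_1(p)\neq0$, and each of $x_1(p)$ and $g_1(p)$ generates the residue field of $p$ over $k$;
\item the minimal polynomial $\Pi$ of $g_1(p)$ is not in $\Sigma$, and $\Pi(g'_1(p))\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
If $k$ is infinite, a general rational point works. Let $k=\mathbb{F}_q$ and let $m$ be a large prime. From $\An(\mathbb{F}_{q^m})$ we remove the zeros of the denominators of the $g_i$ and $g_i'$, and the solutions of each of the equations
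\[
x_1^q=x_1,\qquad g_1^q=g_1,\qquad g_1'=g_1^{q^j},\qquad g_1=(g'_1)^{q^j}\qquad(0\leq j\leq m/2).
\]
None of these is an identity, because $g_1\neq g_1'$ and the differentials $dg_1$, $dg'_1$ are non-zero. After clearing denominators, the sum of their degrees is $O(q^{m/2})$. We have thus removed $O(q^{m/2}q^{m(n-1)})$ points out of $q^{mn}$, and some point $p$ remains.

As $m$ is prime, $x_1(p)$ and $g_1(p)$ both generate $\mathbb{F}_{q^m}$. So $\Pi$ has degree $m$, and is not in $\Sigma$ for $m$ large. The last two families of equations ensure that $g'_1(p)$ is not a Galois conjugate of $g_1(p)$.
\end{proof}

\subsection{Diagonal maps over $k(x_1)$}
It remains to control $\varphi$ on $J$. Since $k^*$ may be a torsion group, we replace $D$ by a torus over a function field. Put $s=x_1$ and $K=k(s)$, and let $T\cong(K^*)^{n-1}$ be the group of maps
\[
b\colon(s,x_2,\dots,x_n)\mapsto(s,b_2x_2,\dots,b_nx_n),\qquad b_i\in K^*.
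\]
For an element $b$ of $T$, the symbol $b_i$ always denotes this coefficient. For a closed point $\pp$ of $\mathbb{P}^1$, let $\ord_\pp(b)\in\Z^{n-1}$ be the vector of the orders of the $b_i$ at $\pp$.

\begin{proposition}\label{Prp:Torus}
The group $T$ is its own centralizer in $\BirPn$. Let $\varphi\colon T\to\BirPn$ be a homomorphism that sends each element to a conjugate. After composition with an inner automorphism of $\BirPn$, it fixes $T$.
\end{proposition}
\begin{proof}\
\begin{enumerate}
\item \emph{Conjugation between elements of $T$.}\\
Suppose that $\pi b=b'\pi$, where $\pi\in\BirPn$, $b,b'\in T$, and the $b_i$ are multiplicatively independent. Then $\pi_1\circ b=\pi_1$, and $\pi_i\circ b=b'_i(\pi_1)\,\pi_i$ for $i\geq 2$. By Lemma \ref{Lem:Eigen},
\[
\pi=(\gamma(s),c_2x^{M_2},\dots,c_nx^{M_n}),\qquad b'_i\circ\gamma=b^{M_i},
\]
where $\gamma,c_i\in K^*$ and the $x^{M_i}$ are Laurent monomials in $x_2,\dots,x_n$. Since $\pi$ is birational, $k(\pi_1)$ is algebraically closed in $F$, so $\gamma\in\PGL_2(k)$. For the same reason, the matrix $M$ with rows $M_i$ is in $\GL_{n-1}(\Z)$. We obtain
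\begin{equation}\label{Orders}
\ord_{\gamma(\pp)}(b')=M\ord_\pp(b)\qquad\text{for all }\pp.
\end{equation}

\item \emph{An element without symmetry.}\\
Let $P_3,\dots,P_n\in k[s]$ be distinct monic irreducible polynomials, different from $s$ and $s-1$. Define $a\in T$ by $a_2=s^2(s-1)^3$, and $a_i=P_i^6$ for $i\geq3$. The vectors $\ord_\pp(a)$, for $\pp=0,P_3,\dots,P_n$, form a basis of $\mathbb{Q}^{n-1}$.

The greatest common divisor of the entries of $\ord_\pp(a)$ is $2$ at the point $0$, is $3$ at the point $1$, divides $5$ at $\infty$, and is $6$ or $0$ elsewhere. So if \eqref{Orders} holds with $b=b'=a$, then $\gamma$ fixes $0,1,\infty$, and both $\gamma$ and $M$ are trivial. Hence the centralizer of $a$ is $T$. We may assume that $\varphi(a)=a$, and then $\varphi(T)\subset T$.

\item \emph{Passage to the limit.}\\
Let $b\in T$ and $b'=\varphi(b)$. For large $N$, the vectors $\ord_\pp(a^Nb)$, for $\pp=0,P_3,\dots,P_n$, still form a basis. So the coefficients of $a^Nb$ are multiplicatively independent. As $a^Nb$ is conjugate to $a^Nb'$, part 1 gives $\gamma_N$ and $M_N$ such that
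\[
N\ord_{\gamma_N(\pp)}(a)+\ord_{\gamma_N(\pp)}(b')=M_N\bigl(N\ord_\pp(a)+\ord_\pp(b)\bigr)\qquad\text{for all }\pp.
\]
For $\pp=0,1,\infty$ and $N$ large, the right-hand side is not zero. So $\gamma_N$ sends these three points into a fixed finite set, and $\gamma_N$ takes the same value $\gamma$ for infinitely many $N$.

Dividing by $N$, we see that $M_N$ converges along these values of $N$. Being integral, it is eventually equal to a matrix $M$, and $\ord_{\gamma(\pp)}(a)=M\ord_\pp(a)$ for all $\pp$. By part 2, $\gamma$ and $M$ are trivial. Then part 1 gives $a^Nb'=a^Nb$, so $b'=b$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Jonqui\`eres maps}
\begin{proposition}\label{Prp:Jonq}
Let $\varphi\colon J\to\BirPn$ be a homomorphism that sends each element to a conjugate. After composition with an inner automorphism of $\BirPn$, it fixes $J$.
\end{proposition}
\begin{proof}
The homomorphism $\varphi$ is injective. By Proposition \ref{Prp:Torus}, we may assume that it fixes $T$. Rule \eqref{Rule} then gives
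\begin{equation}\label{Normalizer}
\varphi(g)\in gT\qquad\text{for every $g\in J$ that normalizes $T$.}
\end{equation}
\begin{enumerate}
\item \emph{The images of the translations preserve $s$.}\\
Fix $i\geq2$ and put $t=\varphi(\tau_i(1))$. For $c\in K\setminus\{0,-1\}$, the map $\tau_i(1)$ satisfies the following relation, and hence so does $t$:
\begin{equation}\label{Relation}
t\,\beta_i(c)\,t=\beta_i(1+c)\,t\,\beta_i\Bigl(\frac{c}{1+c}\Bigr).
\end{equation}
Let $S=s\circ t$, and suppose that $S\neq s$. Let $X,Y$ be indeterminates, and let $m_X$ be the map that multiplies $x_i$ by $X$. The first component of \eqref{Relation} says that the equality
\[
S\circ m_X\circ t=S\circ m_{Y/(1+Y)}
\]
holds after the substitution $(X,Y)=(c(S),c(s))$. By Lemma \ref{Lem:Dense} below, it holds in $F(X,Y)$. So neither side depends on $X$ or $Y$. Taking $X=1$ and $Y=\infty$ gives $S\circ t=S$. Composing with $t^{-1}$ gives $S=s$, a contradiction. Thus $s\circ t=s$.

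\item \emph{The translations.}\\
Write $y=x_i$. The map $t$ commutes with the elements of $T$ that fix $y$. Lemma \ref{Lem:Eigen}, over the field $K(y)$, gives $t_i=\eta(y)$, and $t_j=b_j(y)x_j$ for $j\neq1,i$, where $\eta,b_j\in K(y)^*$. As $t$ is birational, $\eta\in\PGL_2(K)$. Relation \eqref{Relation} becomes
\[
\eta(c\,\eta(y))=(1+c)\,\eta\Bigl(\frac{cy}{1+c}\Bigr),\qquad b_j(y)\,b_j(c\,\eta(y))=b_j\Bigl(\frac{cy}{1+c}\Bigr).
\]
Since $K$ is infinite, we may regard $c$ as an indeterminate. Letting $c$ tend to $\infty$, we find that $\eta(y)=y+e$ with $e\in K$, and that $b_j(\infty)=1$.

If $e=0$, the second equation gives $b_j(y)=b_j(y/(1+c))/b_j(y/c)$, which tends to $1$ as $c\to\infty$. Then $t$ is the identity, which is impossible. So $e\neq0$.

For $j\neq1,i$, we have $\varphi(\iota_j)=\iota_jd$ with $d\in T$, by \eqref{Normalizer}, and this map commutes with $t$. The $i$-th components give $d_ie=e$, so $d_i=1$. The $j$-th components then give $b_j^2=1$. As $b_j(\infty)=1$, we get $b_j=1$ and $t=\tau_i(e)$.

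After a further conjugation by an element of $T$, we may thus assume that $\varphi$ fixes $T$ and $\tau_2(1),\dots,\tau_n(1)$.

\item \emph{The inversions.}\\
Let $g\in J$ normalize $T$, and write $\varphi(g)=gd$ with $d\in T$. If $g$ commutes with $\tau_j(1)$, where $j\geq2$, then so does $d$, and $d_j=1$. Hence $\varphi$ fixes the group $\PGL_2(k)$ acting on $x_1$. It also follows that, for $i\geq2$, the map $\varphi(\iota_i)$ only changes $x_i$, and sends it to $1/(d_ix_i)$ for some $d_i\in K^*$.

The map $x_i\mapsto1/(1-x_i)$ has order $3$. So does its image $x_i\mapsto1/(d_i(1-x_i))$, which sends $1\mapsto\infty\mapsto0\mapsto1/d_i$. Therefore $d_i=1$. So for each $i\geq2$, $\varphi$ fixes the group $\PGL_2(K)$ acting on $x_i$.

Let $\sigma$ be the exchange of $x_1$ and $x_2$. Since $J_1=\sigma J_2\sigma$, it now suffices to show that $\varphi$ fixes $J_2,\dots,J_n$ and $\sigma$.

\item \emph{End of the proof for $n\geq3$.}\\
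Let $i,j\geq2$ be distinct. The map $g=\beta_i(x_j)$ normalizes $T$, so $\varphi(g)=gd$ with $d\in T$. For $l\neq1,i$, the map $g$ commutes with $\tau_l(1)^{-1}g\,\tau_l(1)$. Hence $x_l\mapsto d_lx_l$ commutes with $x_l\mapsto d_l(x_l+1)-1$, which gives $d_l=1$. Thus $\varphi(\beta_i(x_j))=\beta_i(d_ix_j)$.

By conjugation, $\varphi(\beta_i(\eta(x_j)))=\beta_i(d_i\,\eta(x_j))$ for all $\eta\in\PGL_2(K)$. The equality $x_j=\frac{x_j}{x_j+1}\cdot(x_j+1)$ now gives $d_i=d_i^2$, so $\beta_i(x_j)$ is fixed.

It follows that $\varphi$ fixes $\tau_i(Q)=\beta_i(Q)\tau_i(1)\beta_i(Q)^{-1}$ for all polynomials $Q\in L_i$ with a single term, hence $\tau_i(Q)$ for all polynomials $Q\in L_i$. By Proposition \ref{Prp:Enlarge}, it fixes $J_2,\dots,J_n$. Finally, $\sigma$ normalizes $J_3$, whose centralizer is trivial by Lemma \ref{Lem:Cent}. So $\varphi(\sigma)=\sigma$ by \eqref{Rule}.

\item \emph{End of the proof for $n=2$.}\\
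Here $J_2=\PGL_2(K)$ is already fixed. Let $S$ now denote the first component of the involution $\sigma'=\varphi(\sigma)$. By part 3, $\sigma'$ exchanges the actions of $\PGL_2(k)$ on the two coordinates, so
\begin{equation}\label{Equivariant}
S(x_1,\gamma(x_2))=\gamma(S(x_1,x_2))\qquad\text{for all }\gamma\in\PGL_2(k).
\end{equation}
In particular, $S$ has degree $e\geq1$ as an element of $K(x_2)$. We claim that $e=1$.

For $N\geq1$, the map $\Phi=\sigma'\beta_2(x_1^N)$ is conjugate to $\sigma\beta_2(x_1^N)=(x_1^Nx_2,x_1)$. The latter map and its inverse have degree $N+1$. Write $\Phi^j=(s_j,y_j)$ and $h_j=h(s_j)$, for $j\in\Z$. By \eqref{DegHeight}, for fixed $N$ we have $h_j=O((N+1)^{|j|})$.

On the other hand, $s_{j+1}=S(s_j,s_j^Ny_j)$ and $s_{j-1}=S(s_j,y_j)$. Lemma \ref{Lem:Height} below gives a constant $C$, independent of $N$ and $j$, such that
\[
h_{j+1}+h_{j-1}\geq e\bigl(h(s_j^Ny_j)+h(y_j)\bigr)-2Ch_j\geq(eN-2C)\,h_j .
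\]
If $e\geq2$, choose $N$ with $eN-2C\geq N+3$. One of $h_1,h_{-1}$ is at least $h_0=1$. In that direction, by induction, each further step multiplies $h_j$ by at least $N+2$. This contradicts the upper bound, so $e=1$.

Thus $S\in\PGL_2(K)$. By \eqref{Equivariant}, it commutes with the unipotent elements of $\PGL_2(k)$, so it fixes $0$, $1$ and $\infty$. Hence $S=x_2$. Then $x_2\circ\sigma'=x_1\circ\sigma'^2=x_1$, and $\sigma'=\sigma$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{Lem:Dense}
Let $t\in\BirPn$ and $S=s\circ t$. If $S\neq s$, the points $(c(S),c(s))$, for $c\in K^*$, are Zariski dense in the affine plane over $F$.
\end{lemma}
\begin{proof}
These points form a subgroup of $(F^*)^2$. Suppose that it is not dense. By the linear independence of characters, there are integers $(i,j)\neq(0,0)$ such that $c(S)^i=c(s)^j$ for all $c$. Since the Frobenius map is injective, we may assume that $i$ and $j$ are not both zero in $k$. Taking logarithmic differentials for $c=s$ and $c=s+1$, we get
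\[
i\,\frac{dS}{S}=j\,\frac{ds}{s},\qquad i\,\frac{dS}{S+1}=j\,\frac{ds}{s+1}.
\]
As $t$ is birational, $dS\neq0$. So $i$ and $j$ are both non-zero in $k$, and $(S+1)/S=(s+1)/s$. This gives $S=s$.
\end{proof}

The last lemma is the standard lower bound for heights given by the resultant.

\begin{lemma}\label{Lem:Height}
Let $S\in k(X,Y)$ have degree $e\geq1$ as an element of $k(X)(Y)$. There is a constant $C$ such that $h(S(f_1,f_2))\geq e\,h(f_2)-C\,h(f_1)$ for all algebraically independent $f_1,f_2\in F$.
\end{lemma}
\begin{proof}
Write $S=A/B$ with $A,B\in k[X,Y]$ coprime. The map $(U,W)\mapsto UA+WB$ sends pairs of elements of $k(X)[Y]$ of degree less than $e$ to elements of degree less than $2e$. It is injective, hence bijective. So there is a non-zero $\Delta\in k[X]$ such that $\Delta$ and $\Delta Y^{2e-1}$ are both of the form $UA+WB$, where $U,W\in k[X,Y]$ have degree less than $e$ in $Y$. Let $C$ bound their degrees in $X$.

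For a prime divisor $V$, put $|r|=\exp(-\deg V\cdot\ord_Vr)$. The two identities give
\[
|\Delta(f_1)|\cdot\max(1,|f_2|)^{e}\leq\max(1,|f_1|)^C\cdot\max\bigl(|A(f_1,f_2)|,|B(f_1,f_2)|\bigr).
\]
We take logarithms and sum over $V$. The result follows, since principal divisors have degree $0$.
\end{proof}

We can now prove the second part of Theorem \ref{Thm:Hasse}. By Proposition \ref{Prp:Jonq}, we may assume that $\varphi$ fixes $J$. For $g\in G$ and $u\in J$, the map $ug$ is then conjugate to $\varphi(ug)=u\varphi(g)$. So $g$ and $\varphi(g)$ are isospectral, and they are equal by Proposition \ref{Prp:Iso}.

\section{Automorphisms of $\BirPn$ that preserve dynamical degrees}\label{Sec:Dyn}
Let $k$ be of characteristic $0$. We use two known results on a subgroup $\Gamma$ of finite index in $\SL_{n+1}(\Z)$, where $n\geq2$.
\begin{itemize}
\item (Cantat--Xie \cite{CX}.) The image of an injective homomorphism $\Gamma\to\Bir(\Pn_\C)$ is conjugate to a subgroup of $\PGL_{n+1}(\C)$.
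\item (Superrigidity, see \cite{Ma}.) A homomorphism from $\Gamma$ to a complex linear algebraic group agrees, on a subgroup of finite index, with a homomorphism of algebraic groups defined on $\SL_{n+1}(\C)$.
\end{itemize}
The first one is used in \cite{UZ} for continuous automorphisms. For $k=\C$, the part of the next statement that concerns $\PGL_{n+1}$ goes back to \cite{Ca}.

\begin{proposition}\label{Prp:Standard}
Every automorphism $\varphi$ of $\BirPn$ fixes $J$, after composition with a standard automorphism.
\end{proposition}
\begin{proof}
For distinct $i,j\in\{0,\dots,n\}$, let $e_{ij}(c)$ be the map $x_i\mapsto x_i+cx_j$ in homogeneous coordinates. For fixed $j$, these maps generate the group $U_j\cong k^n$ of translations of the chart $x_j\neq0$. Let $m\geq1$ be an integer. By Lemma \ref{Lem:Cent}, $U_j$ is the centralizer of $\{e_{ij}(m): i\neq j\}$. It follows that the centralizer of all the $e_{ij}(m)$ is trivial. The same holds over $\C$.
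\begin{enumerate}
\item \emph{An arithmetic subgroup.}\\
Let $\Gamma\subset\SL_{n+1}(\Z)$ be the principal congruence subgroup of level $3$, viewed in $\PGL_{n+1}(k)$. It is finitely generated, so $\varphi(\Gamma)$ is defined over a finitely generated field $k_0\subset k$, which we embed in $\C$.

By the two results above, there are $\psi\in\Bir(\Pn_\C)$ and a subgroup of finite index of $\Gamma$ on which $g\mapsto\psi\varphi(g)\psi^{-1}$ is either the identity or the inverse transpose. This subgroup contains all the $e_{ij}(m)$ for some $m\geq 1$. As their centralizer is trivial, $\psi$ is invariant under $\Aut(\C/k_0)$, hence defined over $k_0$. We may therefore assume that either $\varphi(e_{ij}(m))=e_{ij}(m)$ for all $i,j$, or $\varphi(e_{ij}(m))=e_{ji}(-m)$ for all $i,j$.

\item \emph{The second case does not occur.}\\
In that case, $\varphi(U_0)$ is the centralizer of the $e_{0i}(m)$. In affine coordinates, it contains all maps $\mu_r\colon x\mapsto x/(1+r(x))$, where $r\in F$ is homogeneous of degree one. Indeed $\mu_r\mu_{r'}=\mu_{r+r'}$ and $e_{0i}(m)=\mu_{mx_i}$.

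For $t=e_{12}(m)$, we have $[t,[t,v]]=1$ for all $v\in U_0$. But for $t'=\varphi(t)=e_{21}(-m)$ and $r=x_2^2/x_1$, we find $[t',[t',\mu_r]]=\mu_{2m^2x_1}\neq1$, a contradiction.

\item \emph{The linear maps.}\\
We now have $\varphi(U_j)=U_j$. The induced additive bijection of $k^n$ commutes with the transvections $e_{il}(m)$, $i,l\neq j$, hence with all integer matrices. So $\varphi(e_{ij}(c))=e_{ij}(\alpha_j(c))$, where $\alpha_j$ is an additive bijection of $k$ with $\alpha_j(1)=1$.

For distinct $i,j,l$, the relation $[e_{ij}(b),e_{jl}(c)]=e_{il}(bc)$ gives $\alpha_j(b)\alpha_l(c)=\alpha_l(bc)$. So all the $\alpha_j$ are equal to a single field automorphism. After composition with its inverse, $\varphi$ fixes $\mathrm{PSL}_{n+1}(k)$. By \eqref{Rule}, it then fixes $\PGL_{n+1}(k)$.

\item \emph{The Jonqui\`eres maps.}\\
By Proposition \ref{Prp:Enlarge}, $\varphi$ fixes $\Tame$. Each $\iota_i$ normalizes $D$, which is its own centralizer, so $\varphi(\iota_i)=\iota_id$ with $d\in D$. The computation in part 3 of the proof of Proposition \ref{Prp:Jonq} shows that $d$ is the identity. By Proposition \ref{Prp:Enlarge} again, $\varphi$ fixes every $J_i$.\qedhere
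\end{enumerate}
\end{proof}

This completes the proof of Theorem \ref{Thm:Dyn}, whose first assertion is Proposition \ref{Prp:Iso}. Standard automorphisms preserve dynamical degrees. Conversely, let $\varphi$ be an automorphism that preserves them. By Proposition \ref{Prp:Standard}, we may assume that it fixes $J$. Then $\lambda(u\varphi(g))=\lambda(\varphi(ug))=\lambda(ug)$ for all $u\in J$ and $g\in\BirPn$. By Proposition \ref{Prp:Iso}, $\varphi$ is the identity.

\end{document}
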